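\documentclass[a4paper,11pt]{article}

\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{lem}[thrm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\newtheorem{rem}[thrm]{Remark}

\newcommand{\m}{^{-1}}
\newcommand{\e}{\epsilon}
\newcommand{\G}{\Gamma}
\newcommand{\bx}{\mathbf x}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cS}[1]{\mathcal S(#1)}
\newcommand{\cU}[1]{\mathcal U(#1)}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\begin{center}
{\bf\Large Partial cohomology of groups and the chains of a simplex}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{5mm}

\begin{abstract}
We give a short proof of the theorem of Dokuchaev and Khrypchenko that the partial cohomology of a group is computed by a free resolution over an inverse monoid. The point is that each group component of their resolution is the chain complex of a simplex. The argument applies to every $F$-inverse monoid.
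\end{abstract}

\section*{Introduction}

In~\cite{E1} R.~Exel attached to each group $G$ an inverse monoid $\cS G$, whose actions correspond to the partial actions of $G$. A cohomology theory for inverse semigroups had been built earlier by H.~Lausch~\cite{Lausch}. M.~Dokuchaev and M.~Khrypchenko~\cite{DK} defined, by means of explicit cochains, the cohomology groups $H^n(G,A)$ of a partial $G$-module $A$ and linked them with Lausch's theory. Their main theorem~\cite[Theorem~4.11 and Corollary~4.12]{DK} says that, over a suitable quotient $S$ of $\cS G$, a certain sequence $(R_n,\partial_n)$ of free modules is a resolution of the trivial module and computes $H^n(G,A)$. Thus $H^n(G,A)$ is the Lausch cohomology group $H^n_S(A)$. The aim of this note is a simpler proof of that theorem. The other topic of~\cite{DK}, the partial Schur multiplier, is independent of it and is not discussed.

The original proof treats the two halves of exactness separately. To obtain $\partial\circ\partial=0$, the $R_n$ are themselves turned into partial $G$-modules, with the help of a study of congruences on semidirect products~\cite[Lemma~3.26, Propositions~3.31 and~3.40]{DK}. A computation with partial cochains is then applied to them~\cite[Proposition~1.5, Corollary~4.6]{DK}, and the lowest degree is checked apart. To see that cycles are boundaries, a homotopy is written down, shown to be well defined and tested term by term~\cite[Lemmas~4.8 and~4.9]{DK}. The same homotopy is used over the partial group algebra in~\cite{DKS}. One of the same kind serves for Lausch's own resolution in~\cite{DK2}, where $\partial\circ\partial=0$ is obtained by transcribing the classical cancellation. In another direction, E.~Jerez~\cite{Jerez} compares the homology of partial representations with ordinary group homology by globalizing the coefficients.

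Here all the above steps of the proof in~\cite{DK} are replaced by one bijection. Each idempotent $e\in S$ determines a non-empty subset $X_e\subseteq G$, and the basis of the $e$-component of $R_n$ turns out to be the set of \emph{all} $(n+1)$-tuples of elements of $X_e$. The differential becomes the alternating sum of the maps which delete an entry. So the $e$-component of the resolution is the chain complex of the simplex with vertex set $X_e$, and both halves of exactness follow at once, in all degrees. The bijection rests on a single commutation rule, and no result of~\cite{DK} is assumed.

The ingredients have a history. Homogeneous coordinates on the bar resolution of a group are classical~\cite[I.5]{Brown}, and the commutation rule is, for $\cS G$, due to Exel~\cite{E1}. For $S=\cS G$ the sets $X_e$ are the finite subsets of $G$ which appear in the model of the Birget--Rhodes expansion given by M.~Szendrei (see~\cite{Szendrei89,KL}). In general they are the vertex sets of Sch\"utzenberger graphs, placed inside a Cayley graph of $G$ (see~\cite{Szakacs}). Chain groups of Sch\"utzenberger graphs were regarded as modules by N.~D.~Gilbert and E.~A.~McDougall~\cite{GM}. Our contribution is the identification of the resolution of~\cite{DK} with a family of simplices, and the proof which results from it.

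Section~\ref{sec-notions} collects the definitions needed to state the theorem, and Section~\ref{sec-resolution} contains the proof (Theorem~\ref{thrm-main} and Corollary~\ref{cor-DK}). In Section~\ref{sec-F-inverse} we observe that the result covers all modules over all $F$-inverse monoids, as well as all partial $G$-modules.

\section{The notions}\label{sec-notions}

Throughout, $G$ is a group. We write $\cU M$ for the group of units of a monoid $M$ and $E(M)$ for its set of idempotents.

\begin{defn}\label{defn-partial-module}
A \emph{partial $G$-module} is a commutative monoid $A$ with idempotents $1_x$ and isomorphisms $\theta_x:1_{x\m}A\to 1_xA$, $x\in G$, such that $\theta_1=\id_A$,
\[
\theta_x(1_{x\m}1_y)=1_x1_{xy},\qquad
\theta_x\circ\theta_y=\theta_{xy}\ \text{ on }\ 1_{y\m}1_{y\m x\m}A .
\]
For $a\in A$ we abbreviate $\theta_x(1_{x\m}a)$ to $x\cdot a$.
\end{defn}

For $n\ge0$ let $C^n(G,A)$ be the group, under pointwise product, of the functions $f$ on $G^n$ with $f(x_1,\dots,x_n)\in\cU{1_{x_1}1_{x_1x_2}\cdots1_{x_1\cdots x_n}A}$. Here $G^0$ consists of the empty tuple, so $C^0(G,A)=\cU A$. Put
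\begin{multline}\label{eq-delta}
(\delta^nf)(x_1,\dots,x_{n+1})=\bigl(x_1\cdot f(x_2,\dots,x_{n+1})\bigr)\\
\times\prod_{i=1}^nf(x_1,\dots,x_ix_{i+1},\dots,x_{n+1})^{(-1)^i}\;f(x_1,\dots,x_n)^{(-1)^{n+1}},
\end{multline}
each value of $f$ being inverted in the group to which it belongs. The \emph{partial cohomology} $H^n(G,A)$ is the cohomology of $(C^*(G,A),\delta)$. That this is a complex will come out of our proof.

Let $S$ be an inverse monoid. We use only the first properties of such monoids~\cite[Chapter~1]{Lawson}. Idempotents commute. The natural order is given by $s\le t\Leftrightarrow s=ss\m t$, and it is compatible with products and inverses. For $e\in E(S)$ one has $es\le s$, and $es=s$ if and only if $ss\m\le e$.

\begin{defn}\label{defn-S-module}
An \emph{$S$-module} is a commutative inverse semigroup $M$ with a homomorphism $\lambda:S\to\End M$ and an isomorphism $\alpha:E(S)\to E(M)$, such that
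\[
\lambda_e(a)=\alpha(e)a,\qquad\lambda_s(\alpha(e))=\alpha(ses\m)
\]
for $s\in S$, $e\in E(S)$ and $a\in M$. A \emph{morphism} is a homomorphism which respects $\lambda$ and $\alpha$.
\end{defn}

These are Lausch's modules, called strict inverse modules in~\cite{DK}. A module $M$ is the disjoint union of its \emph{components}, the abelian groups $M_e=\cU{\alpha(e)M}$. One has $\lambda_s(M_e)\subseteq M_{ses\m}$ and
\begin{equation}\label{eq-product}
ab=\lambda_{e'}(a)\lambda_e(b)\qquad(a\in M_e,\ b\in M_{e'}).
\end{equation}
So the operation is determined by $\lambda$ and the components. The $S$-modules form an abelian category, in which exactness means exactness in each component~\cite{Lausch}. The trivial module $\bbZ_S$ has infinite cyclic components $\bbZ z_e$, with $\lambda_s(z_e)=z_{ses\m}$, and \emph{Lausch's cohomology} is $H^n_S(M)=\Ext^n(\bbZ_S,M)$.

Let $T$ be a set in which an idempotent $e_t\in E(S)$ is assigned to each element $t$. Lausch's \emph{free module} $F(T)$ is written additively. Its $e$-component is the free abelian group on the pairs
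\[
(s;t)\in S\times T\quad\text{with}\quad ss\m=e,\quad se_t=s,
\]
and $\lambda_u(s;t)=(us;t)$. We include its universal property (see~\cite[Proposition~3.1]{Lausch} and~\cite[Proposition~3.48]{DK}) in a form which allows a change of monoid.

\begin{lem}\label{lem-free}
Let $\psi:S\to S'$ be a homomorphism of inverse monoids, $M$ an $S'$-module and $f:T\to M$ a map with $f(t)\in M_{\psi(e_t)}$. There is a unique homomorphism $\varphi:F(T)\to M$ with $\varphi\alpha=\alpha\psi$, $\varphi\lambda_s=\lambda_{\psi(s)}\varphi$ and $\varphi(e_t;t)=f(t)$. It is given by $\varphi(s;t)=\lambda_{\psi(s)}(f(t))$. Moreover, $F(T)$ is a projective $S$-module.
\end{lem}
\begin{proof}
The formula is forced, because $(s;t)=\lambda_s(e_t;t)$. Since $se_ts\m=ss\m$, it defines group homomorphisms $F(T)_e\to M_{\psi(e)}$. They intertwine $\lambda_s$ and $\lambda_{\psi(s)}$, so by~\eqref{eq-product} they make up a homomorphism of semigroups. For $\psi=\id$, a morphism out of $F(T)$ is lifted through an epimorphism by lifting each $f(t)$ in its component.
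\end{proof}

Exel's monoid $\cS G$ has generators $[x]$, $x\in G$, and relations
\[
[x\m][x][y]=[x\m][xy],\qquad[x][y][y\m]=[xy][y\m],\qquad[x][1]=[x].
\]
It is an inverse monoid with $[x]\m=[x\m]$ (see~\cite{E1}). The relations hold in $G$, so there is a homomorphism $\deg:\cS G\to G$ with $\deg[x]=x$. Given an epimorphism $\pi:\cS G\to S$, write $\G(x)=\pi([x])$ and $\e_x=\G(x)\G(x)\m$. An $S$-module structure on a partial $G$-module $A$ is said to \emph{induce} $\theta$ if
\begin{equation}\label{eq-induce}
\alpha(\e_x)=1_x,\qquad\lambda_{\G(x)}(a)=x\cdot a\qquad(x\in G,\ a\in A).
\end{equation}
The theorem of~\cite{DK} also requires the pair $(A,\pi)$ to be \emph{standard}. We need just one consequence of this.

\begin{rem}\label{rem-eta}
If $(A,\pi)$ is standard, then there is a homomorphism $\eta:S\to G$ with $\eta(\G(x))=x$.
\end{rem}
\noindent This is read off from the definition~\cite[Definition~3.39]{DK}. One takes a semigroup of pairs $(a,u)$, whose second coordinates are multiplied in $\cS G$, and factors it by the congruence which identifies $(a,u)$ with $(a,v)$ for $u\le v$. Being standard means that, up to isomorphism, $\pi$ sends each $u$ to the class of a certain pair $(a_u,u)$. As $u\le v$ implies $\deg u=\deg v$, the homomorphism $(a,u)\mapsto\deg u$ passes to the quotient and gives $\eta$.

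\section{The free resolution and its simplices}\label{sec-resolution}

\begin{lem}\label{lem-greatest}
In the situation of Remark~\ref{rem-eta}, $\G(x)$ is the greatest element of $\eta\m(x)$.
\end{lem}
\begin{proof}
We have $\G(x)\G(y)=\G(x)\G(x\m)\G(x)\G(y)=\e_x\G(xy)\le\G(xy)$. Any $s\in S$ is a product $\G(x_1)\cdots\G(x_k)$, whence $s\le\G(x_1\cdots x_k)=\G(\eta(s))$.
\end{proof}

From now on we forget $\cS G$ and assume only the following.
\begin{enumerate}
\item[(F)] \emph{$S$ is an inverse monoid, and $\eta:S\to G$ is a homomorphism such that each fibre $\eta\m(x)$ has a greatest element $\G(x)$.}
\end{enumerate}
As before, $\e_x=\G(x)\G(x)\m$. From $1\le\G(1)$ we get $\G(1)=\e_1=1$.

\begin{lem}\label{lem-rule}
If $s\in S$, $g=\eta(s)$ and $y\in G$, then $s\e_y=\e_{gy}s$.
\end{lem}
\begin{proof}
Since $s\G(y)\le\G(gy)$, we have $s\G(y)=\e_{gy}s\G(y)$, and so $s\e_y=\e_{gy}s\e_y$. The same equality for $s\m$ and $gy$ reads $s\m\e_{gy}=\e_ys\m\e_{gy}$. Inverting it, we get $\e_{gy}s=\e_{gy}s\e_y$.
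\end{proof}

The next definition is that of~\cite[Definitions~4.2 and~4.4]{DK}.

\begin{defn}\label{defn-R_n}
Assign to $\bx=(x_1,\dots,x_n)\in G^n$ the idempotent $\e_\bx=\e_{x_1}\e_{x_1x_2}\cdots\e_{x_1\cdots x_n}$, and to the empty tuple the idempotent $1$. Let $R_n=F(G^n)$. The morphism $\partial_0:R_0\to\bbZ_S$ sends $(1;\ )$ to $z_1$, and for $n\ge1$ the morphism $\partial_n:R_n\to R_{n-1}$ sends $(\e_\bx;\bx)$ to
\[
(\G(x_1)\e_{(x_2,\dots,x_n)};x_2,\dots,x_n)
+\sum_{i=1}^{n-1}(-1)^i(\e_\bx;x_1,\dots,x_ix_{i+1},\dots,x_n)
+(-1)^n(\e_\bx;x_1,\dots,x_{n-1}).
\]
\end{defn}

All the pairs here are basis elements of the $\e_\bx$-component of $R_{n-1}$, so Lemma~\ref{lem-free} does provide $\partial_n$. For the first pair this holds because Lemma~\ref{lem-rule} gives
\begin{equation}\label{eq-first}
\G(x_1)\e_{(x_2,\dots,x_n)}=\e_\bx\G(x_1),\qquad\text{and hence}\qquad\G(x_1)\e_{(x_2,\dots,x_n)}\G(x_1)\m=\e_\bx .
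\end{equation}
For each of the others, the idempotent of the shortened tuple is a subproduct of $\e_\bx$. An arbitrary basis element $(s;\bx)$ has $s\e_\bx=s$, so applying $\lambda_s$ we find
\begin{equation}\label{eq-partial}
\partial_n(s;\bx)=(s\G(x_1);x_2,\dots,x_n)
+\sum_{i=1}^{n-1}(-1)^i(s;x_1,\dots,x_ix_{i+1},\dots,x_n)
+(-1)^n(s;x_1,\dots,x_{n-1}).
\end{equation}

For $e\in E(S)$ put
\[
X_e=\{g\in G\mid e\le\e_g\}.
\]
This set contains $1$.

\begin{lem}\label{lem-bijection}
The map
\[
(s;x_1,\dots,x_n)\mapsto(g_0,\dots,g_n),\qquad g_0=\eta(s),\quad g_i=g_{i-1}x_i,
\]
is a bijection from the basis of $(R_n)_e$ onto $X_e^{n+1}$.
\end{lem}
\begin{proof}
If $ss\m=e$ and $\eta(s)=g$, then $s\le\G(g)$, so $g\in X_e$ and $s=e\G(g)$. Conversely, for $g\in X_e$ the element $s=e\G(g)$ has $ss\m=e\e_g=e$ and $\eta(s)=g$. Thus $s\mapsto g_0$ is a bijection from $\{s\mid ss\m=e\}$ onto $X_e$.

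Fix such an $s$. The map $\bx\mapsto(g_1,\dots,g_n)$ is a permutation of $G^n$, and $s\e_\bx=\e_{g_1}\cdots\e_{g_n}s$ by Lemma~\ref{lem-rule}. Therefore $s\e_\bx=s$ if and only if $e\le\e_{g_1}\cdots\e_{g_n}$, that is, $g_1,\dots,g_n\in X_e$.
\end{proof}

\begin{thrm}\label{thrm-main}
Assume {\rm(F)}.
\begin{enumerate}[\rm(i)]
\item The sequence
\[
\cdots\overset{\partial_2}{\longrightarrow}R_1\overset{\partial_1}{\longrightarrow}R_0\overset{\partial_0}{\longrightarrow}\bbZ_S\longrightarrow0
\]
is a free resolution of $\bbZ_S$.
\item Let $A$ be a partial $G$-module with an $S$-module structure satisfying~\eqref{eq-induce}. Then the complex $\Hom(R_*,A)$ is isomorphic to $(C^*(G,A),\delta)$, and $H^n(G,A)\cong H^n_S(A)$ for all $n\ge0$.
\end{enumerate}
\end{thrm}
\begin{proof}
(i) Fix $e\in E(S)$ and use Lemma~\ref{lem-bijection} to identify $(R_n)_e$ with the free abelian group on $X_e^{n+1}$. As $\eta(s\G(x_1))=g_1$, the first pair in~\eqref{eq-partial} is $(g_1,\dots,g_n)$. Merging $x_i$ with $x_{i+1}$ deletes $g_i$, and dropping $x_n$ deletes $g_n$. Hence
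\[
\partial_n(g_0,\dots,g_n)=\sum_{i=0}^n(-1)^i(g_0,\dots,\widehat{g_i},\dots,g_n),\qquad\partial_0(g_0)=z_e .
\]
This is the augmented complex of ordered chains of the simplex on the non-empty set $X_e$, which is exact. Explicitly, the terms of $\partial\partial$ cancel in pairs, and the cone $h(z_e)=(1)$, $h(g_0,\dots,g_n)=(1,g_0,\dots,g_n)$ satisfies $\partial h+h\partial=\id$.

(ii) By~\eqref{eq-induce}, $A_{\e_\bx}=\cU{1_{x_1}\cdots1_{x_1\cdots x_n}A}$. So Lemma~\ref{lem-free} identifies the group $\Hom(R_n,A)$ with $C^n(G,A)$, the cochain $f$ corresponding to the morphism $\varphi(s;\bx)=\lambda_s(f(\bx))$. Let $\bx\in G^{n+1}$ and apply $\varphi$ to~\eqref{eq-partial}, written for $\partial_{n+1}$ and $s=\e_\bx$. Since $\lambda_{\G(x_1)}(a)=x_1\cdot a$ and $\lambda_{\e_\bx}(a)=\alpha(\e_\bx)a$, the result is
\[
(\varphi\circ\partial_{n+1})(\e_\bx;\bx)=\alpha(\e_\bx)\,(\delta^nf)(\bx).
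\]
The factor $\alpha(\e_\bx)$ can be omitted, because $x_1\cdot f(x_2,\dots,x_{n+1})\in A_{\e_\bx}$ by~\eqref{eq-first}. Thus $\varphi\circ\partial_{n+1}$ corresponds to $\delta^nf$, and the complexes are isomorphic. As $R_*$ is a projective resolution of $\bbZ_S$, their cohomology is $H^*_S(A)$.
\end{proof}

\begin{cor}[{\cite[Theorem~4.11 and Corollary~4.12]{DK}}]\label{cor-DK}
Let $A$ be a partial $G$-module, $\pi:\cS G\to S$ an epimorphism and $(\lambda,\alpha)$ an $S$-module structure on $A$ which induces $\theta$. If $(A,\pi)$ is standard, then $R_*$ is a free resolution of $\bbZ_S$, its cohomology with values in $A$ is $H^*(G,A)$, and $H^n(G,A)\cong H^n_S(A)$ for all $n\ge0$.
\end{cor}
\noindent Indeed, (F) holds by Remark~\ref{rem-eta} and Lemma~\ref{lem-greatest}. In~\cite{DK} the group $H^n_S(A)$ is also denoted by $H^n(\cS G,A)$, and ``free'' refers to the category of modules over all the quotients of $\cS G$~\cite[Definition~3.46]{DK}. That universal property is the one proved in Lemma~\ref{lem-free}, with $\psi$ a map between two such quotients.

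\begin{rem}
Carried back through Lemma~\ref{lem-bijection}, the cone $h$ becomes $(s;\bx)\mapsto(ss\m;\eta(s),\bx)$, which is the homotopy of~\cite[Definition~4.7]{DK}. The lemma explains why this map is well defined and why it is a contraction, so that neither has to be verified in $S$.
\end{rem}

\section{Some remarks on $F$-inverse monoids}\label{sec-F-inverse}

The results of this section are not needed for Corollary~\ref{cor-DK}. They show that each of the two structures in Theorem~\ref{thrm-main}(ii) can be produced from the other.

An inverse monoid $S$ is \emph{$F$-inverse} if every class of its minimum group congruence $\sigma$ has a greatest element. Then the natural map $S\to S/\sigma$ satisfies (F). The following was obtained in~\cite[Corollary~5.5]{DK} under the extra assumption that these greatest elements generate $S$. Related comparisons, in terms of order-preserving cochains, are given in~\cite{DK2}.

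\begin{cor}\label{cor-F-inverse}
Assume {\rm(F)}; for instance, let $S$ be any $F$-inverse monoid and $G=S/\sigma$. Then every $S$-module $A$ is a partial $G$-module satisfying~\eqref{eq-induce}, and $H^n_S(A)\cong H^n(G,A)$ for all $n\ge0$.
\end{cor}
\begin{proof}
Put $1_x=\alpha(\e_x)$ and let $\theta_x$ be the restriction of $\lambda_{\G(x)}$ to $1_{x\m}A$. The identity of $A$ is $\alpha(1)$, so $\theta_1=\id_A$. Inversion preserves the order, so $\G(x\m)=\G(x)\m$. It follows that
\[
\lambda_{\G(x)}(a)=\lambda_{\G(x)}(1_{x\m}a)=1_x\lambda_{\G(x)}(a),\qquad
\lambda_{\G(x\m)}\lambda_{\G(x)}(a)=1_{x\m}a .
\]
Thus $\theta_x$ is an isomorphism onto $1_xA$, with inverse $\theta_{x\m}$, and~\eqref{eq-induce} holds. By Lemma~\ref{lem-rule} and the inequality $\G(x)\G(y)\le\G(xy)$,
\[
\G(x)\e_y\G(x)\m=\e_x\e_{xy},\qquad\G(x)\G(y)=\e_x\G(xy)=\G(xy)\e_{y\m}.
\]
These give the two remaining axioms of Definition~\ref{defn-partial-module}, and Theorem~\ref{thrm-main} applies.
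\end{proof}

Conversely, let $A$ be any partial $G$-module and $L$ its submonoid generated by the $1_x$. As in~\cite[Remark~3.14 and Corollary~3.34]{DK}, consider
\[
\tilde A=\bigcup_{e\in L}\cU{eA},\qquad
S=\{(e,x)\in L\times G\mid e1_x=e\},\qquad(e,x)(f,y)=(e(x\cdot f),xy).
\]

\begin{cor}\label{cor-all-modules}
The monoid $S$ satisfies {\rm(F)}, $\tilde A$ is an $S$-module, and $H^n(G,A)\cong H^n_S(\tilde A)$ for all $n\ge0$.
\end{cor}
\begin{proof}
Each map $a\mapsto x\cdot a$ is a semigroup endomorphism of $A$. It preserves $L$, since $x\cdot1_y=1_x1_{xy}$, and therefore it preserves $\tilde A$. Furthermore,
\begin{equation}\label{eq-compose}
x\cdot(y\cdot a)=\theta_x\theta_y(1_{y\m}1_{y\m x\m}a)=xy\cdot(1_{y\m}a)=1_x(xy\cdot a).
\end{equation}
Hence the product in $S$ is well defined and associative, with identity $(1_A,1)$. The idempotents are the pairs $(e,1)$, which commute. By~\eqref{eq-compose}, $(e,x)(x\m\cdot e,x\m)=(e,1)$, and so $(x\m\cdot e,x\m)$ is an inverse of $(e,x)$. Thus $S$ is an inverse monoid. As $(e,x)=(e,1)(1_x,x)$, condition (F) holds with $\eta(e,x)=x$ and $\G(x)=(1_x,x)$.

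The commutative monoid $\tilde A$ is a union of groups, and $E(\tilde A)=L$. Put $\alpha(e,1)=e$ and $\lambda_{(e,x)}(a)=e(x\cdot a)$. Then $\lambda$ is a homomorphism by~\eqref{eq-compose}, we have $\lambda_{(e,1)}(a)=ea$, and $(e,x)(f,1)(e,x)\m=(e(x\cdot f),1)$. So $\tilde A$ is an $S$-module. The partial $G$-module given by Corollary~\ref{cor-F-inverse} has the same idempotents $1_x$ and the same operations $x\cdot a$ as $A$. All partial cochains of $A$ take their values in $\tilde A$, so the two cochain complexes coincide.
\end{proof}

\end{document}
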